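\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\hv}{\hat{v}}
\newcommand{\vu}{\vec{u}}
\newcommand{\vw}{\vec{w}}
\newcommand{\vg}{\vec{g}}
\newcommand{\vx}{\vec{x}}
\newcommand{\va}{\vec{\alpha}}
\newcommand{\vomega}{\vec{\omega}}
\newcommand{\vepsilon}{\vec{\epsilon}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

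\title{A formula for refined ramification breaks\\ in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose $L/K$ is a totally ramified $C_p^n$-extension of local fields of
characteristic $p$ which has only one ramification break. Elder and
Keating computed two versions of the refined ramification breaks of $L/K$
for special Artin-Schreier data. We compute their smallest-shift breaks for
every such extension, in terms of the Moore matrix of the derivatives of
the Artin-Schreier data. There are always $n$ of these breaks, and they do
not depend on the truncation parameter. We also show that the
valuation criterion breaks of Byott and Elder are given by the same formula
when $n\le3$, but that for every $p$ they can depend on the choice of
valuation criterion element.
\end{abstract}

\section{Introduction}

Let $\F$ be a perfect field of characteristic $p$, set $K=\F((t))$, and
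let $L/K$ be a totally ramified Galois extension of degree $p^n$ whose
only ramification break is $b$. The group $G=\Gal(L/K)$ is then
elementary abelian, and its ramification filtration provides one number
where a cyclic extension of the same degree would provide $n$.

Byott and Elder \cite{new,necessity} recovered $n$ numbers by letting the
group algebra $R=\F[G]$ act on an element $\rho\in L$ with
$v_L(\rho)\equiv b\pmod{p^n}$. Their construction takes place modulo
$A^p$, where $A$ is the augmentation ideal. They proved, working in
characteristic~$0$, that for $n=2$ the resulting refined breaks do not
depend on $\rho$. Keating \cite{refined} related the second break to the
indices of inseparability. Elder and Keating \cite{EK} replaced $A^p$ by
$A^k$ for $2\le k\le p$, obtaining the valuation criterion breaks, or
VC$_k$-refined breaks. They also introduced the smallest-shift breaks, or
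SS$_k$-refined breaks, which use the action of $R$ on all of $L$.

The main result of \cite{EK}, Theorem~4.5, concerns extensions given by
equations $x_i^p-x_i=\omega_i^{p^n}\beta+\epsilon_i$, where
$\omega_i\in\F$, $v_K(\beta)=-b$, and $\epsilon_i$ has a pole of order
$e_i$. It assumes that $e_i<e_n$ for $i<n$ and that $e_n<b/p^{n-2}$. The
conclusion is that all versions of the refined breaks are equal to
\[b,\;bp,\;\ldots,\;bp^{n-2},\;\min\{bp^{n-1},b+(b-e_n)p^{n-1}\}.\]
Thus only the last break can fall below its upper bound. For general
extensions \cite{EK} leaves open whether there are $n$ distinct
SS$_k$-refined breaks, whether the breaks depend on $k$ or on $\rho$, and
whether the two definitions agree. We know of no later progress on these
questions. The closest recent work, by Bondarko, Ladny and Pimenov
\cite{BLP}, studies the smallest-shift filtration on $K[G]$ and computes
it for $C_p^2$-extensions with two breaks.

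In this paper we answer all of these questions, and we compute the
SS$_k$-refined breaks without any hypothesis on $L/K$. Write
$L=K(x_1,\ldots,x_n)$, with $x_i^p-x_i=\alpha_i$ in reduced form.
Theorem~\ref{main} says that for every $k$ the SS$_k$-refined breaks are
the numbers $\min_jv_K(a_j)$, where
\[P(X)=a_0X+a_1X^p+\cdots+a_{n-1}X^{p^{n-1}}\in K[X]\]
runs over the nonzero polynomials of this shape such that
$P(t\,d\alpha_i/dt)\in\F$ for all $i$. There are exactly $n$ such numbers
(Theorem~\ref{distinct}). For instance, if the hypothesis $e_n<b/p^{n-2}$
is dropped from the theorem of Elder and Keating then the SS$_k$-refined
breaks are $\min\{bp^j,b+(b-e_n)p^j\}$ for $0\le j<n$.

The VC$_k$-refined breaks are given by the same formula in a range which
extends that of \cite{EK}, and also whenever $k=p$ and $n\le3$
(Theorem~\ref{agree}). However, some hypothesis is necessary. For $p=2$
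and all $n\ge4$, and for odd $p$ and all large $n$, we construct
extensions whose valuation criterion breaks depend on $\rho$ for every $k$
(Theorem~\ref{fail}). We also give a $C_3^3$-extension whose VC$_2$- and
VC$_3$-refined breaks are both well defined but are different
(Proposition~\ref{three}).

\section{Refined ramification breaks} \label{defs}

We keep the notation $\F,K,L,G,b,R,A$ of the introduction. Set $q=p^n$,
write $L=\F((\pi))$, and extend $v_K$ to $L$ by $v_K=v_L/q$. The $p$th
power map is denoted by $\phi$; it acts on vectors entry by entry. We have
$p\nmid b$, and $\gamma^p=0$ for all $\gamma\in A$. By Artin-Schreier
theory $L=K(x_1,\ldots,x_n)$ with
\[x_i^p-x_i=\alpha_i\in\F+\sum_{0<e\le b,\;p\nmid e}\F t^{-e}.\]
We call $\va=(\alpha_1,\ldots,\alpha_n)$ \emph{reduced Artin-Schreier
data} for $L/K$. The coefficients of $t^{-b}$ in the $\alpha_i$ are
linearly independent over $\F_p$, because $b$ is the only break. Define
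$\sigma_i\in G$ by $\sigma_i(x_j)=x_j+\delta_{ij}$. For $\vu\in\F^n$ set
\[\Lambda(\vu)=\sum_{i=1}^nu_i\ell(\sigma_i),\qquad\text{where}\quad
\ell(X)=\sum_{m=1}^{p-1}\frac{(-1)^{m-1}}{m}(X-1)^m.\]
The map $\Lambda$ induces an isomorphism $\F^n\cong A/A^2$.

An element $\rho\in L$ with $v_L(\rho)\equiv b\pmod q$ is called a
\emph{valuation criterion element}. Such an element generates a normal
basis of $L/K$ \cite{valp}, and so has nonzero trace. For a continuous
$\F$-linear operator $\gamma$ on $L$ put
\[\hv(\gamma)=\inf_{x\in L^\times}\bigl(v_L(\gamma x)-v_L(x)\bigr),
\qquad \hv_\rho(\gamma)=v_L(\gamma\rho)-v_L(\rho).\]
Then $\hv_\rho\ge\hv$ and $\hv(\gamma\delta)\ge\hv(\gamma)+\hv(\delta)$.
In particular $\hv\ge mb$ on $A^m$.

\begin{definition}
For $2\le k\le p$ and $\vu\in\F^n$ let $h_k(\vu)$ and $h_{\rho,k}(\vu)$
be the maxima of $\hv$ and $\hv_\rho$ on the coset $\Lambda(\vu)+A^k$.
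The values of $h_k$ on nonzero vectors are the \emph{SS$_k$-refined
breaks} of $L/K$. Let $B_{\rho,k}$ be the set of values of $h_{\rho,k}$ on
nonzero vectors. If $B_{\rho,k}$ is independent of $\rho$ we say that the
\emph{VC$_k$-refined breaks} are defined, and that they are the elements
of $B_{\rho,k}$.
\end{definition}

These are the breaks of \cite[\S2]{EK}, written additively. Indeed, $\ell$
maps the cosets which make up the $\F$-span of $G$ in $(1+A)/(1+A^k)$ onto
the cosets $\Lambda(\vu)+A^k$, and $\ell(\gamma)\in(1+A)(\gamma-1)$ for
$\gamma\in1+A$. The definition of Byott and Elder \cite{necessity} is the
case $k=p$. The sets $\{h_k\ge m\}$ and $\{h_{\rho,k}\ge m\}$ are subspaces
of $\F^n$. The successive quotients of the second filtration have
dimension at most $1$, so $B_{\rho,k}$ has $n$ elements.

If $\hv(\gamma)\ge h$ then $\gamma$ induces an operator $\gr_h(\gamma)$ of
degree $h$ on the graded ring $\F[\pi,\pi^{-1}]$ associated to $L$. When
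$h=\hv(\gamma)$ this operator is nonzero, and we call it the \emph{leading
term} of $\gamma$ (compare \cite{bon2,BLP}).

\begin{definition}
A nonzero element $\gamma\in A$ with $\hv(\gamma)=h$ is \emph{standard} if
there are $0\le J<n$ and $c\in\F^\times$ such that
$h\equiv bp^J\pmod{p^{J+1}}$ and the leading term of $\gamma$ is
\[\pi^r\longmapsto c\binom{-r/b}{p^J}\pi^{r+h}.\]
\end{definition}

We will use a theorem of Kunz \cite[Prop.\,3.2, Th.\,3.3]{kunz}: a
noetherian local ring $(S,\mathfrak m)$ of characteristic $p$ is regular
if and only if $S/\mathfrak m^{[p]}$ has length $p^{\dim S}$. Here
$\mathfrak m^{[p]}$ is the ideal generated by the $p$th powers of elements
of $\mathfrak m$. The consequence we draw from it for $\F[G]$ is familiar
from the theory of rank varieties \cite{carlson}.

\begin{lemma} \label{rank}
Let $\gamma\in A$ be standard. Then $\gamma\notin A^2$, and $\hv(\gamma)$
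is the maximum of $\hv$ on $\gamma+A^2$. Furthermore,
$\hv_\rho(\gamma)=\hv(\gamma)$ for every valuation criterion element
$\rho$.
\end{lemma}

\begin{proof}
Modulo $p$, the number $\binom{-r/b}{p^J}$ is the digit of $p^J$ in the
$p$-adic integer $-r/b$. This digit is $p-1$ when $r\equiv b\pmod q$,
which proves the last statement. Replacing $r$ by $r+h$ lowers a nonzero
digit by $1$. Hence $v_L(\gamma^{p-1}\pi^r)=r+(p-1)h$ for all $r$ in $q/p$
residue classes modulo $q$, so $\dim_K\gamma^{p-1}L\ge q/p$. Since
$\gamma^p=0$, all Jordan blocks of $\gamma$ on $L$ have size $p$. By the
normal basis theorem we get $\dim_\F R/\gamma R=p^{n-1}$.

Write $R=\F[[X_1,\ldots,X_n]]/(X_1^p,\ldots,X_n^p)$ and lift $\gamma$ to a
power series $g$. By Kunz's theorem $\F[[X_1,\ldots,X_n]]/(g)$ is regular.
So $g$ has a nonzero linear term, and $\gamma\notin A^2$. Finally, if
$\delta\in A$ and $\hv(\gamma-\delta)>h$ then $\delta$ is standard, so
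$\delta\notin A^2$.
\end{proof}

\section{Canonical representatives} \label{canon}

Our aim in this section is to find a standard element in each coset
$\Lambda(\vu)+A^p$ with $\vu\ne0$. We use the truncated powers
$\sigma^{[c]}=\sum_{m<p}\binom cm(\sigma-1)^m$ of \cite{new}, but with
exponents $c$ in a ring of series where $c^p=c$ has many solutions. The
outcome is an explicit form of the divided power sequences and covectors
of Dieudonn\'e theory \cite{fontaine}, although we will not need that
theory. Series with exponents of bounded digit sum also occur in
\cite{kedlaya}.

\subsection{Truncated powers with series exponents}

For $r\in\Z[1/p]$ with $r\ge0$ let $\wt(r)$ be the sum of the base $p$
digits of $r$. Let $\cS$ be the set of formal sums $\sum_rc_rT^r$ with
$c_r\in\F$ on whose support $\wt$ is bounded. Suppose $r'+r''=r$, that
$p^ar\in\Z$, and that $p^ar'$ has denominator $p^j$. Then
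$\wt(r')+\wt(r'')\ge j(p-1)$. Hence each coefficient in a product of
elements of $\cS$ is a finite sum. Since $\wt$ is subadditive, $\cS$ is a
commutative $\F$-algebra, and $(\sum c_rT^r)^p=\sum c_r^pT^{pr}$. We write
$[T^r]$ for the coefficient of $T^r$. This gives a continuous $L$-linear
map $\cS((\pi))\ra L$.

Fix $\vu\in\F^n$ and set $c_i=\sum_{j\in\Z}u_i^{p^j}T^{p^j}$. Define
$E^{(r)}\in R$ by
\[\Sigma=\sigma_1^{[c_1]}\cdots\sigma_n^{[c_n]}=\sum_rE^{(r)}T^r
\in\cS[G],\]
and put $E(\vu)=E^{(1)}$. Then $E^{(0)}=1$, and $E^{(r)}\in A$ for $r>0$.
Since $c_i^p=c_i$ we have $\Sigma=\sum_{\sigma\in G}e_\sigma\sigma$, where
the $e_\sigma\in\F_p[c_1,\ldots,c_n]$ are orthogonal idempotents with sum
$1$. Therefore $\Sigma$ is a continuous $K$-algebra homomorphism
$L\ra\cS((\pi))$, and $\Sigma(x_i)=x_i+c_i$.

\begin{lemma} \label{Er}
\begin{enumerate}[(a)]
\item $E(\vu)\in\Lambda(\vu)+A^p$.
\item For $j\ge0$ and $x\in L$ we have $E^{(p^{-j})}=E(\phi^{-j}\vu)$ and
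$E^{(1)}(x^{p^j})=(E^{(p^{-j})}x)^{p^j}$.
\item If $r=\sum_jr_jp^{-j}$ with $0\le r_j<p$ then
$E^{(r)}=\prod_j(E^{(p^{-j})})^{r_j}/r_j!$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Truncating the identity
$\prod(1+X_i)^{Z_i}=\exp(\sum Z_i\log(1+X_i))$ in degrees less than $p$
gives
\[\Sigma\equiv\sum_{d=0}^{p-1}\frac1{d!}
\Bigl(\sum_ic_i\ell(\sigma_i)\Bigr)^d\pmod{A^p\cS[G]}.\]
A sum of $d$ powers of $p$ can equal $1$ only if $d\equiv1\pmod{p-1}$.
So only $d=1$ contributes to the coefficient of $T$.

(b) Replacing $\vu$ by $\phi^{-j}\vu$ has the same effect on $\Sigma$ as
replacing $T$ by $T^{p^j}$. The second formula follows from
$\Sigma(x^{p^j})=\Sigma(x)^{p^j}$.

(c) For $P\in K[X_1,\ldots,X_n]$ we have
$E^{(r)}P(\vx)=[T^r]P(\vx+\vec c\,)$. Given $r$, $r'$ and $P$, we may
compute $E^{(r)}E^{(r')}P(\vx)$ and $E^{(r+r')}P(\vx)$ with $\vec c$
replaced by a long enough finite partial sum. This is an additive
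polynomial in some $T^{1/p^N}$, so $\vec c(T+T')=\vec c(T)+\vec c(T')$.
Hence
\[E^{(r)}E^{(r')}=\binom{p^N(r+r')}{p^Nr}E^{(r+r')},\]
and (c) follows from Lucas's theorem.
\end{proof}

\subsection{Leading terms}

Define continuous $\F$-linear operators on $L$ by
$\theta_\pi^{(m)}(\pi^r)=\binom rm\pi^r$, and define $\theta_t^{(m)}$ on
$K$ in the same way. These operators do not decrease valuations. Set
$f_r=E^{(r)}(\pi)/\pi$ and $f=\sum_{r>0}f_rT^r$. Then $v_L(f_r)\ge b$ for
$r>0$, and
\begin{equation} \label{taylor}
\Sigma(x)=\sum_{m\ge0}\theta_\pi^{(m)}(x)f^m\qquad(x\in L).
\end{equation}
From now on we write $h(\vu)=\hv(E(\vu))$.

\begin{prop} \label{lead}
Let $\vu\ne0$. Then $E(\vu)$ is standard, and
\begin{equation} \label{rech}
h(\vu)=\min\{v_L(f_1),\;p\,h(\phi^{-1}\vu)\}.
\end{equation}
More precisely, write $h(\vu)=p^Jh'$ with $p\nmid h'$. Then for
$0\le m<p^{J+1}$ the leading term of $E^{(m/p^J)}$ is a nonzero multiple
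of $\pi^r\mapsto\binom{-r/b}{m}\pi^{r+mh'}$.
\end{prop}

\begin{proof}
Let $h\ge0$ be a real number such that $h\le p^jv_L(f_{p^{-j}})$ for all
$j\ge0$. We claim that $\hv(E^{(p^{-j})})\ge h/p^j$ for all $j\ge0$. This
holds for large $j$, because $\hv\ge b$ on $A$. Suppose it holds for all
indices greater than $j$. Then $v_L(f_r)\ge rh$ for $r<p^{-j}$ by
Lemma~\ref{Er}(c), and for $r=p^{-j}$ by the choice of $h$. So the claim
for $j$ follows from \eqref{taylor}. On the other hand,
$E(\vu)\pi^{p^j}=(f_{p^{-j}}\pi)^{p^j}$. Therefore
\[h(\vu)=\inf_{j\ge0}p^jv_L(f_{p^{-j}}),\]
and \eqref{rech} follows.

Now put $h=h(\vu)$. This is finite, so the infimum is attained, and only
for finitely many $j$. Let $J$ be the largest of these, and set
$h'=h/p^J\in\Z$. For $r<p$ we have $\hv(E^{(r)})\ge rh$, with strict
inequality unless $p^Jr\in\Z$. Hence the commuting operators
$\partial_m=\gr_{mh'}(E^{(m/p^J)})$ define an $\F$-algebra homomorphism
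\[\sum_{m<p^{J+1}}\partial_mZ^m:\F[\pi,\pi^{-1}]\longrightarrow
\F[\pi,\pi^{-1}][Z]/(Z^{p^{J+1}}).\]
In particular $\partial_1$ is a nonzero derivation of degree $h'$. Since
$\partial_1^p=0$ we have $p\nmid h'$. So there is $z\in\F\pi^{-h'}$ with
$\partial_1z=1$. For $1\le i\le J$ write $\partial_{p^i}z=cz^{1-p^i}$ with
$c\in\F$. Then
\[cz^{-p^i}=\partial_1\partial_{p^i}z=\partial_{p^i}(1)=0.\]
By Lemma~\ref{Er}(c) we get $\partial_mz=0$ for all $m\ge2$. Thus our
homomorphism sends $z$ to $z+Z$, and hence $\pi$ to $\pi(1+Z/z)^{-1/h'}$.
This gives
\[\partial_m\pi^r=\binom{-r/h'}{m}z^{-m}\pi^r.\]
The elements of $AL$ have trace $0$, so none of them has valuation $b$.
Taking $r=b-mh'$ we find that
\[0=\binom{m-b/h'}{m}=(-1)^m\binom{b/h'-1}{m}\]
in $\F_p$ for $1\le m<p^{J+1}$. Hence $h'\equiv b\pmod{p^{J+1}}$, and the
leading terms are as stated. Since $E(\vu)$ is $K$-linear, the function
$r\mapsto\binom{-r/b}{p^J}$ has period $q$. Therefore $J<n$.
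\end{proof}

\begin{theorem} \label{distinct}
For $2\le k\le p$ we have $h_k=h$. Hence the set $B$ of SS$_k$-refined
breaks of $L/K$ does not depend on $k$. It consists of $n$ distinct
integers $b=b_0<b_1<\cdots<b_{n-1}$, and these satisfy $b_{i+1}\le pb_i$.
\end{theorem}

\begin{proof}
By Lemma~\ref{Er}(a), Proposition~\ref{lead} and Lemma~\ref{rank} we have
$h\le h_k\le h_2=h$. If $h(\vu)=h(\vu')<\infty$ then $E(\vu)$ and
$E(\vu')$ have proportional leading terms, so $h(\vu-c\vu')>h(\vu)$ for
some $c\in\F$. Therefore $h$ takes exactly $n$ finite values.

For nonzero $\vu\in\F_p^n$ we have $\Lambda(\vu)\in(\sigma-1)+A^2$ with
$1\ne\sigma\in G$, so $h(\vu)=b$. Hence $b_0=b$. Suppose $b_{i+1}>pb_i$.
By \eqref{rech} the nonzero subspace $\{h>b_i\}$ is stable under
$\phi^{-1}$. Its reduced echelon basis therefore lies in $\F_p^n$, a
contradiction.
\end{proof}

\section{Computing refined breaks} \label{comp}

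Let $\va$ be reduced Artin-Schreier data for $L/K$ and set
$\vg=t\,d\va/dt$. The Moore determinant of elements which are linearly
independent over $\F_p$ is nonzero \cite[Lemma~1.3.3]{goss}. Hence the
vectors $t^{bp^j}\phi^j\vg$ with $0\le j<n$ form an $\OO_K$-basis of
$\OO_K^n$. Define linear forms $a_j$ on $L^n$ by
\[\vw=\sum_{j=0}^{n-1}a_j(\vw)\,\phi^j\vg.\]
Writing $v_K(\vw)$ for the least valuation of an entry of $\vw$, we have
\begin{equation} \label{triv}
v_K(a_j(\vw))\ge bp^j+v_K(\vw).
\end{equation}

\subsection{Estimates for Moore coordinates}

For $0\le\lambda\le b$ and nonzero $\vw\in\F^n$ put
\[\nu_j(\vw)=v_K(a_j(\vw))-p^j\lambda,\qquad
\mu_\lambda(\vw)=\min_{0\le j<n}\nu_j(\vw).\]
Then $\mu_\lambda(\vw)\ge0$ by \eqref{triv}. Let $\deg_\lambda(\vw)$ be
the largest $j$ for which the minimum is attained.

\begin{lemma} \label{frob}
We have $\mu_\lambda(\phi\vw)=\min\{\nu_0(\phi\vw),p\mu_\lambda(\vw)\}$.
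If $\lambda<b$ and $\deg_\lambda(\phi\vw)\ge1$ then
$\deg_\lambda(\vw)=\deg_\lambda(\phi\vw)-1$.
\end{lemma}

\begin{proof}
The vectors $t^{bp^l}\phi^l\vg$ with $1\le l\le n$ also form a basis of
$\OO_K^n$. Hence $\vg=\sum_{l=1}^n\kappa_l\phi^l\vg$ with
$v_K(\kappa_l)\ge b(p^l-1)$. Expanding $\phi\vw$ in two ways gives
\[a_{l-1}(\vw)^p=a_l(\phi\vw)+\kappa_la_0(\phi\vw)\qquad(1\le l\le n),\]
where $a_n=0$. If $\lambda<b$ then
$v_K(\kappa_l)-p^l\lambda>-\lambda$. So $p\nu_{l-1}(\vw)$ and
$\nu_l(\phi\vw)$ are equal whenever one of them is at most
$\nu_0(\phi\vw)$. This proves both statements for $\lambda<b$. The first
extends to $\lambda=b$ by continuity.
\end{proof}

The next lemma controls the nonlinear terms in the Taylor expansion of
$\va$. For $0\le i<n$ and $m\ge1$ set
$\psi_{i,m}=a_0(\phi^i\theta_t^{(m)}\va)$.

\begin{lemma} \label{key}
Let $0\le\lambda<b$, let $\vw\in\F^n$ be nonzero, and set
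$e=\deg_\lambda(\vw)$. If $mp^i<p^{e+1}$ then
$v_K(\psi_{i,m})\ge(1-p^i)\lambda$.
\end{lemma}

\begin{proof}
Extend $v_K$ to $K_Z=K[Z]/(Z^{p^{e+1}})$ by taking the least valuation of
a coefficient, and extend $a_0$ to $K_Z^n$ by linearity. Let
$\iota:K\ra K_Z$ be the substitution $t\mapsto t(1+Z)$, so that
$\iota=\sum_m\theta_t^{(m)}Z^m$. For $a\in K^\times$ the quotient
$\iota(a)/a$ is a unit of $\OO_K[Z]/(Z^{p^{e+1}})$. Hence
$v_K(\iota(a)M)=v_K(a)+v_K(M)$ for all $M\in K_Z$. For $0\le j<n$ put
\[M_j=a_0(\phi^j\iota\vg)
=\sum_{m'\ge0}a_0(\phi^j\theta_t^{(m')}\vg)\,Z^{m'p^j}.\]
Then $M_0\ne0$, and $M_j=a_0(\phi^j\vg)=0$ for $j>e$.

Let $d$ be the smallest index which minimizes $v_K(M_d)+p^d\lambda$. Then
$d\le e$, and by Lemma~\ref{frob} the vector $\vw'=\phi^{d-e}\vw$ has
$\deg_\lambda(\vw')=d$. Since $\iota\vw'=\vw'$ we have
\[a_0(\vw')=\sum_{j=0}^{n-1}\iota(a_j(\vw'))M_j.\]
The $j$th term has valuation $\nu_j(\vw')+(v_K(M_j)+p^j\lambda)$. The
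index $d$ is the largest one minimizing the first summand and the smallest
one minimizing the second. Hence the $d$th term has strictly smaller
valuation than all the others, and
\[v_K(M_d)+p^d\lambda=v_K(a_0(\vw'))-\nu_d(\vw')\ge\lambda.\]
It follows that $v_K(M_i)\ge(1-p^i)\lambda$.

The function $r\mapsto r^{p-2}\binom rm$ from $\Z$ to $\F_p$ has period
$p^{e+1-i}$. So it is a linear combination of the functions
$\binom r{m'}$ with $0\le m'<p^{e+1-i}$. Because $\va$ is reduced,
$\theta_t^{(m)}\va$ is the same $\F_p$-linear combination of the
$\theta_t^{(m')}\vg$. Thus $\psi_{i,m}$ is an $\F_p$-linear combination of
the coefficients of $M_i$.
\end{proof}

\subsection{The formula}

\begin{theorem} \label{main}
Let $L/K$ be any totally ramified $C_p^n$-extension with a single
ramification break. Let $\va$ be reduced Artin-Schreier data for $L/K$ and
set $\vg=t\,d\va/dt$. Then
\[h(\vu)=\min_{0\le j<n}v_K(a_j(\phi^n\vu))\]
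for all nonzero $\vu\in\F^n$. Hence for $2\le k\le p$ the set of
SS$_k$-refined breaks of $L/K$ is
\[B=\left\{v_K\bigl([\vg,\phi\vg,\ldots,\phi^{n-1}\vg]^{-1}\vw\bigr):
\vw\in\F^n,\;\vw\ne0\right\}.\]
\end{theorem}

We prove the theorem in three steps.

\subsubsection{A minimal counterexample}

Suppose $h(\vu)\ne\mu_0(\phi^n\vu)$ for some $\vu\ne0$. Choose such a
$\vu$ for which $h_0=\min\{h(\vu),\mu_0(\phi^n\vu)\}$ is as small as
possible, and set $\vw=\phi^n\vu$. Then $h_0\ge b$, and
\begin{equation} \label{minimal}
\min\{h(\vu'),h_0\}=\min\{\mu_0(\phi^n\vu'),h_0\}
\end{equation}
for all $\vu'\ne0$. By \eqref{rech} and Lemma~\ref{frob} we have
\begin{align*}
h(\vu)&=\min\{v_L(f_1),\;p\,h(\phi^{-1}\vu)\}, \\
\mu_0(\vw)&=\min\{v_K(a_0(\vw)),\;p\mu_0(\phi^{-1}\vw)\}.
\end{align*}
If one of the two second entries were equal to $h_0$ then by
\eqref{minimal} both would be, and we would get $h(\vu)=\mu_0(\vw)$. So
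both exceed $h_0$. Therefore exactly one of $v_K(f_1^q)=v_L(f_1)$ and
$v_K(a_0(\vw))$ is equal to $h_0$, and the other is larger. To reach a
contradiction it suffices to find $\beta\in\OO_L^\times$ with
\begin{equation} \label{goal}
v_K(a_0(\vw)-\beta f_1^q)>h_0.
\end{equation}

For $0\le\lambda\le b$ set
$\xi(\lambda)=\min\{h_0-\lambda,\mu_\lambda(\vw)\}\ge0$. Since
$p\mu_0(\phi^{-1}\vw)>h_0$, Lemma~\ref{frob} shows that
\begin{equation} \label{small}
\xi(\lambda)=h_0-\lambda\quad\text{for all sufficiently small }\lambda>0.
\end{equation}
The same lemma gives
$\mu_0(\phi^{-j}\vw)\ge\mu_\lambda(\phi^{-j}\vw)+\lambda
\ge p^{-j}\xi(\lambda)+\lambda$ for $j\ge0$. The right side is at most
$h_0$, so by \eqref{minimal} it is also a lower bound for
$h(\phi^{-j}\vu)$. Using Lemma~\ref{Er}(b),(c) we conclude that
\begin{equation} \label{fr}
v_L(f_r)\ge r\xi(\lambda)+\lambda\qquad(0<r\le1,\;0\le\lambda\le b).
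\end{equation}

\subsubsection{Truncating $\Sigma$}

Let $\tilde f=\sum_{0<r\le1}f_rT^r$, and let
$\tilde\Sigma:L\ra\cS((\pi))$ be the substitution
$\pi\mapsto\pi(1+\tilde f)$. By \eqref{taylor} we have
$[T]\tilde\Sigma(\vx)=[T]\Sigma(\vx)=\vu$. Unlike $\Sigma$, the
homomorphism $\tilde\Sigma$ does not fix $K$. We have
$\tilde\Sigma(t)=t(1+F)$, where
\[F=\sum_{m\ge1}\beta_m\tilde f^m,\qquad
\beta_m=\theta_\pi^{(m)}(t)/t\in\OO_L.\]
The series $\sum_{m\ge1}\beta_mZ^m$ is congruent to $Z^q$ modulo $\M_L$,
and it vanishes at the $q$ points $\sigma(\pi)/\pi-1\in\M_L^b$. By the
Weierstrass preparation theorem $v_L(\beta_m)\ge b(q-m)$ for $m\le q$.
Hence $v_L(\beta_m)+m\lambda\ge q\lambda$ for all $m\ge1$ and
$0\le\lambda\le b$. Together with \eqref{fr} this gives
\begin{equation} \label{FN}
v_K([T^q]\tilde f^m)\ge\xi(\lambda)+m\lambda/q,\qquad
v_K([T^q]F^N)\ge\xi(\lambda)+N\lambda.
\end{equation}
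Now $[T^q]\tilde f^m$ is $0$ for $m<q$ and is $f_1^q$ for $m=q$. For $m>q$
it has $v_K>h_0$, by \eqref{small} and \eqref{FN}. Since $v_K(\vx)=-b/p$
we obtain
\begin{equation} \label{linear}
v_K([T^q]F-\beta_qf_1^q)>h_0,\qquad
v_K([T^q]\tilde\Sigma(\vx))\ge h_0-b/p.
\end{equation}

The Artin-Schreier equations imply
$\phi^n\vx=\vx+\sum_{i<n}\phi^i\va$. Apply $\tilde\Sigma$ to this
identity and take the coefficient of $T^q$. The result is
\[\vw=[T^q]\tilde\Sigma(\vx)+\sum_{i=0}^{n-1}\sum_{m\ge1}
\phi^i(\theta_t^{(m)}\va)\,[T^q]F^{mp^i}.\]
We have $\psi_{0,1}=1$, and $\psi_{i,1}=0$ for $0<i<n$. So applying $a_0$
gives
\begin{equation} \label{master}
a_0(\vw)=[T^q]F+a_0([T^q]\tilde\Sigma(\vx))
+\sum_{i=0}^{n-1}\sum_{m\ge2}\psi_{i,m}\,[T^q]F^{mp^i}.
\end{equation}
By \eqref{triv} and \eqref{linear} the second term on the right has
$v_K>h_0$. Therefore \eqref{goal} holds with $\beta=\beta_q$, provided
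that every term of the double sum has $v_K>h_0$.

\subsubsection{The nonlinear terms}

Fix $i$ and $m\ge2$, set $N=mp^i$, and define $l$ by $p^l\le N<p^{l+1}$.
Let $\lambda_*$ be the infimum of the set
\[\{b\}\cup\{\lambda\in[0,b):\deg_\lambda(\vw)\ge l\}.\]
For every $\lambda$ in this set we have
$v_K(\psi_{i,m})\ge(1-p^i)\lambda$, by \eqref{triv} if $\lambda=b$ and by
Lemma~\ref{key} otherwise. Hence $v_K(\psi_{i,m})\ge(1-p^i)\lambda_*$.

Suppose $\lambda_*=0$. Using \eqref{small} and \eqref{FN} with a small
$\lambda>0$ we get
\[v_K(\psi_{i,m}[T^q]F^N)\ge h_0+(N-1)\lambda>h_0.\]
Suppose $\lambda_*>0$. For $\lambda<\lambda_*$ we have
$0\le\deg_\lambda(\vw)\le l-1$, and hence
$\xi(\lambda)\ge h_0-p^{l-1}\lambda$. By continuity this also holds for
$\lambda=\lambda_*$. So \eqref{FN} gives
\[v_K(\psi_{i,m}[T^q]F^N)\ge h_0+(1+N-p^i-p^{l-1})\lambda_*.\]
Both $p^i$ and $p^{l-1}$ are at most $N/2$, so the right side exceeds
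$h_0$. This establishes \eqref{goal}, and Theorem~\ref{main} follows.
\qed\medskip

Under a genericity condition the breaks depend only on the two highest
pole orders in $\va$.

\begin{cor} \label{generic}
Suppose the reduced data satisfy
$\va\equiv\vomega t^{-b}+\vepsilon\,t^{-e}\pmod{t^{1-e}}$, where
$\vomega,\vepsilon\in\F^n$, $0<e<b$ and $p\nmid e$. Assume that
$\det[\phi^j\vepsilon,\phi\vomega,\ldots,\phi^{n-1}\vomega]\ne0$ for
$1\le j<n$. Then
\[b_j=\min\{bp^j,\;b+(b-e)p^j\}\qquad(0\le j<n).\]
\end{cor}

\begin{proof}
Let $1\le j<n$. Then
\[-b\,\phi^j\vomega=t^{bp^j}\phi^j\vg+e\,t^{(b-e)p^j}\vw',
\qquad\vw'\equiv\phi^j\vepsilon\pmod t.\]
By \eqref{triv} we have $v_K(a_l(\vw'))\ge bp^l$, and our assumption gives
equality for $l=0$. Hence $\mu_0(\phi^j\vomega)=\min\{bp^j,b+(b-e)p^j\}$.
These $n-1$ numbers are increasing and exceed $b_0=b$.
\end{proof}

\begin{remark} \label{recover}
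In the setting of \cite[Theorem~4.5]{EK} we may choose $t$ so that
$\beta\in\F t^{-b}$. If $e_n>0$ then $e=e_n$, and only the last entry of
$\vepsilon$ is nonzero. The determinants in the corollary are then nonzero
multiples of a nonzero Moore determinant of size $n-1$. So the corollary
applies whether or not $e_n<b/p^{n-2}$. If $\epsilon_n$ has no pole then
$\vg\in t^{-b}\F^n$ and $b_j=bp^j$ for all $j$.
\end{remark}

\section{Valuation criterion breaks} \label{VC}

\subsection{Conditions for the two definitions to agree}

\begin{lemma} \label{crit}
Let $\rho$ be a valuation criterion element and let $2\le k\le p$. Then
$B_{\rho,k}=B$ if and only if there is no $\gamma\in A^k$ with
$\hv_\rho(\gamma)\in B$.
\end{lemma}

\begin{proof}
By Lemma~\ref{rank} we have $\hv_\rho(E(\vu))=h(\vu)$ for $\vu\ne0$. Hence
$h_{\rho,k}(\vu)\ge h(\vu)$, with strict inequality exactly when some
$\gamma\in A^k$ has $\hv_\rho(\gamma)=h(\vu)$. If $B_{\rho,k}=B$ then the
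subspaces $\{h\ge m\}\subset\{h_{\rho,k}\ge m\}$ have the same dimension
for every $m$, so $h_{\rho,k}=h$. The converse is clear.
\end{proof}

\begin{theorem} \label{agree}
The VC$_k$-refined breaks of $L/K$ are defined, and are given by
Theorem~\ref{main}, in each of the following cases:
\begin{enumerate}[(a)]
\item $2\le k\le p$, and there is $J\ge0$ with $bp^J\in B$ and
$b_{n-1}\le bp^{J+1}$.
\item $k=p$ and $n\le3$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Put $P=p^{J+1}$, and write $z^i=\pi^{-bi}$ for $i\in\frac1b\Z$. By
Proposition~\ref{lead}, each of the operators
$\partial_m:z^i\mapsto\binom imz^{i-m}$ with $0\le m<P$ is the leading
term of an element of $R$. Let $\gamma\in A$ have $\hv(\gamma)=h\le bP$,
and let $z^i\mapsto C(i)z^{i-h/b}$ be its leading term. For $\sigma\in G$
we have
\[\sigma(z^i)/z^i=\sum_{m\ge0}\binom im(\sigma(z)/z-1)^m.\]
So $C$ is a linear combination of the functions $\binom im$ with
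$1\le m\le h/b$. The leading term of $\gamma$ commutes with $\partial_m$.
Evaluating on $z^{P-1}$ we get
\[(-1)^mC(P-1-m)=\binom{P-1-h/b}{m}C(P-1)\qquad(0\le m<P).\]
If $h<bP$ then $C$ has period $P$, so $C$ is determined by $h$ and
$C(-1)$. If $h=bP$ then $C(i)=C(0)=0$ for $0\le i<P$, so $C$ is a multiple
of $\binom iP$. In both cases $C(-1)\ne0$, whence $\hv_\rho(\gamma)=h$, and
$h$ determines the leading term up to a scalar. Consequently any
$\gamma\in A$ with $\hv_\rho(\gamma)\in B$ is standard, and so does not
lie in $A^2$. Now apply Lemma~\ref{crit}.

(b) Recall that $b_{i+1}\le pb_i$. If $n\le2$ then (a) applies with $J=0$,
so let $n=3$. If $p\mid b_1$ then $b_1/p\in B$ by Proposition~\ref{lead}.
In this case $b_1=pb$ and (a) applies with $J=1$. Hence we may assume that
$b_1\equiv b\pmod p$. Choose standard elements $E_0,E_1,E_2$ with
$\hv(E_i)=b_i$. They form a basis of $A/A^2$. The operators $E_0$ and
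$E_1$ raise any valuation prime to $p$ by exactly $b$ and $b_1$.

Suppose $\gamma\in A^p$ and $\hv_\rho(\gamma)=b_2$. Write $\gamma$ as a
linear combination of monomials of degree at least $p$ in $E_0,E_1,E_2$.
The monomials involving $E_2$ have $\hv>b_2$, so we may discard them. If
$p\mid b_2$ then $v_L(\gamma\rho)\equiv b\pmod p$, so
$E_0^{p-1}\gamma\rho\ne0$. This is impossible because $E_0^{p-1}\gamma=0$.
Hence $b_2\equiv b\pmod p$. If $p$ is odd it follows that
$E_0^{p-2}\gamma\rho$ and $E_0^{p-3}E_1\gamma\rho$ are nonzero and have
different valuations. But both lie in $\F\cdot(E_0E_1)^{p-1}\rho$, a
contradiction.

If $p=2$ we use, in place of $E_0$ and $E_1$, elements $\sigma-1$ and
$\tau-1$ with $\sigma,\tau\in G$ which complete $E_2$ to a basis of
$A/A^2$. After discarding monomials, $\gamma$ is a multiple of the trace
element of $\langle\sigma,\tau\rangle$. Hence $4\mid v_L(\gamma\rho)$ and
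$b_2\equiv-b\pmod4$. On the other hand $b_2$ is odd, so by
Theorem~\ref{main} and Lemma~\ref{frob} it is the valuation of
\[a_0(\vw)=\det[\vw,\phi\vg,\phi^2\vg]/\det[\vg,\phi\vg,\phi^2\vg]\]
for some $\vw\in\F^3$. The entries of $t^b\vg$ lie in $\F[t^2]$, so the
numerator lies in $t^{-6b}\F[t^4]$. The denominator has valuation $-7b$.
Thus $b_2\equiv b\pmod4$, again a contradiction.
\end{proof}

The case $J=n-2$ of (a), combined with Remark~\ref{recover}, recovers all
of \cite[Theorem~4.5]{EK}. The case $J=0$ covers the opposite end of
Corollary~\ref{generic}, where $(b-e)p^{n-1}\le(p-1)b$.

Next we show that any disagreement between the two definitions leads to
dependence on $\rho$. The device of separating valuations by a tame lift
is also used in \cite[\S4.2]{BLP}.

\begin{prop} \label{tame}
Suppose $B_{\rho,k}\ne B$ for some valuation criterion element $\rho$. Let
$m>q$ be prime to $p$. Then the VC$_k$-refined breaks of
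$L(t^{1/m})/K(t^{1/m})$ are not defined.
\end{prop}

\begin{proof}
Set $L'=L(t^{1/m})$. For $y_0,\ldots,y_{m-1}\in L$ we have
\[v_{L'}\Bigl(\sum_it^{i/m}y_i\Bigr)=\min_i\,(qi+mv_L(y_i)).\]
Hence the lifted extension has the single break $mb$, and $\rho$ is a
valuation criterion element for it, with breaks $mB_{\rho,k}$. For
$0\le l<q$ write $mb+l=qi_l+mr_l$ with $0\le i_l<m$. The $i_l$ are
distinct, and the $r_l$ represent all classes modulo $q$. The element
$\rho'=\sum_lt^{i_l/m}\pi^{r_l}$ has valuation $mb$, and for $\gamma\in R$
\[v_{L'}(\gamma\rho')-mb=\min_l\,\bigl(l+m(v_L(\gamma\pi^{r_l})-r_l)\bigr).\]
Dividing by $m$ and rounding down gives $\hv(\gamma)$. So
$x\mapsto\lfloor x/m\rfloor$ maps the breaks for $\rho'$ onto $B$, while
it maps the breaks for $\rho$ onto $B_{\rho,k}$.
\end{proof}

\subsection{Extensions with a prescribed Galois action}

To construct examples we begin with $L=\F((\pi))$ and produce $K$
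afterwards.

\begin{lemma} \label{build}
Let $p\nmid b$, let $1\le s\le b$ be an integer, and set $z=\pi^{-b}$. Let
$Y$ be the sum of $z$ and finitely many terms $\pi^{-ep^j}$, each with
$j\ge1$ and $ep^j\le s+(b-s)p^j$.
\begin{enumerate}[(a)]
\item There is a unique continuous $\F$-algebra homomorphism
$\sum_mD^{(m)}\chi^m$ from $L$ to $L[[\chi]]$ with $D^{(0)}=1$ which sends
$Y$ to $Y+\chi$. We have $D^{(1)}=d/dz$,
$D^{(m)}D^{(m')}=\binom{m+m'}{m}D^{(m+m')}$, and
$\hv(D^{(m)})\ge b+(m-1)s$ for $m\ge1$. If $m<p^j$ then $D^{(m)}$ is
$L^{p^j}$-linear.
\item Let $G$ be an additive subgroup of $\F[[t]]$ of order $q$ with
$G\cap t\F[[t]]=0$. Then $K$ embeds in $L$, with $t\in\pi^q(1+\M_L^b)$, in
such a way that $L/K$ is Galois with group $G$ and single break $b$, and
$\psi\in G$ acts as $\sum_m\psi^mD^{(m)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write the image of $\pi$ as $\pi(1+\pi^{b-s}\eta)$. The condition on
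$Y$ takes the form $\pi^s\chi=\Phi(\eta)$, with
$\Phi(Z)\in-bZ+Z^2\OO_L[[Z]]$. This has a unique solution without constant
term, and it lies in $\pi^s\chi\OO_L[[\pi^s\chi]]$. The bound follows. The
composition law follows from uniqueness, and the remaining statements are
immediate.

(b) By (a) the formula $\psi\cdot\pi=\sum_m\psi^mD^{(m)}(\pi)$ defines an
action of $G$ on $\F[[t,\pi]]$ which fixes $t$. The product $N$ of the
$\psi\cdot\pi$ is invariant and lies in $\pi^q(1+\pi^b\F[[t,\pi]])$. So $G$
acts on $\F[[t,\pi]]/(t-N)=\F[[\pi]]$. We have $[L:K]=q$, and
$v_L(\psi\cdot\pi-\pi)=b+1$ for $\psi\ne0$.
\end{proof}

In the rest of this section $\F=\F_q$, and $G$ is parametrized additively
by $\chi\in\F_q$. We view elements of $R$ as linear forms on the space of
functions $G\ra\F$. Let $\gamma_0,\ldots,\gamma_{q-1}$ be the basis of $R$
dual to $1,\chi,\ldots,\chi^{q-1}$. The function $\chi^m$ is a product of
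$\wt(m)$ additive functions, so it is killed by $A^{\wt(m)+1}$. Comparing
dimensions gives
\begin{equation} \label{digits}
A^k=\bigoplus_{\wt(m)\ge k}\F\gamma_m.
\end{equation}

\begin{prop} \label{three}
There is a $C_3^3$-extension with single break $2$ whose VC$_2$- and
VC$_3$-refined breaks are defined, and are equal to $\{2,5,12\}$ and
$\{2,5,11\}$ respectively.
\end{prop}

\begin{proof}
Apply Lemma~\ref{build} with $Y=\pi^{-2}+\pi^{-3}+\pi^{-9}$, $s=1$ and
$G=\F_{27}$. Let $\sigma$ correspond to $\chi=-x$, and write
$\sigma(\pi)=\pi/(1+w)$. Then $w=x\pi^2+w^2+\pi^{-1}w^3+\pi^{-7}w^9$.
Solving modulo $\pi^{13}$ gives $(1+w)^{-3}\equiv1-x^3\pi^6$ and
\begin{align*}
w\equiv{}&x\pi^2+x^2\pi^4+x^3\pi^5-x^3\pi^6-x^4\pi^7-x^4\pi^8 \\
&+(x^6-x^5)\pi^{10}+x^9\pi^{11}, \\
(1+w)^{-2}\equiv{}&1+x\pi^2+x^2\pi^4+x^3\pi^5+x^3\pi^6-x^4\pi^7+x^4\pi^8 \\
&+(x^5+x^6)\pi^{10}+(x^9-x^6)\pi^{11}+x^6\pi^{12}.
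\end{align*}
Let $W$ be the span of $1,x,\ldots,x^4$. In every power of $w$ the
coefficients up to $\pi^9$ lie in $W$, and the coefficient of $\pi^{10}$
in $(1+w)^{-4}$ is $0$. Hence for $i\ge3$ the coefficients of
$\pi^{-2}\sigma(\pi^i)$ up to $\pi^{12}$ lie in $W$.

After scaling by $K^\times$ we may assume $\rho\in\pi^2(1+\M_L)$. Write
$\pi^{-2}\sigma(\rho)=\sum_jc_j(x)\pi^j$, so that $\hv_\rho(\gamma)$ is the
least $j$ with $\gamma(c_j)\ne0$. For every $\rho$ the polynomials
$c_0,\ldots,c_9$ lie in $W$, and the degrees $0,1,2,3,4$ first occur at
$j=0,2,4,5,7$. Modulo $W$ we have
\[c_{10}\equiv x^5+x^6,\qquad c_{11}\equiv x^9-x^6,\qquad
c_{12}\equiv x^6.\]
The forms $\Lambda(\vu)$ take arbitrary values on $x,x^3,x^9$, and they
kill $x^m$ when $\wt(m)$ is $0$ or $2$. By \eqref{digits} the first two
breaks are $2$ and $5$ for both values of $k$. The third comes from the
$\gamma$ which kill $W$ and have $\gamma(x^9)=1$. If $k=3$ then
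$\gamma(x^6)=0$, and the maximum of $\hv_\rho(\gamma)$ is $11$. If $k=2$
then $\gamma(x^5)$ and $\gamma(x^6)$ are arbitrary, and the maximum is
$12$.
\end{proof}

\subsection{Dependence on the valuation criterion element}

\begin{theorem} \label{fail}
For every prime $p$ there is $n_0$ with the following property. For each
$n\ge n_0$ there is a totally ramified $C_p^n$-extension of
$\F_{p^n}((t))$ with a single ramification break whose VC$_k$-refined
breaks are not defined for any $2\le k\le p$. When $p=2$ the least such
$n_0$ is $4$.
\end{theorem}

By Lemma~\ref{rank}, Lemma~\ref{crit} and Proposition~\ref{tame} it is
enough to find an extension with a standard element $\delta\in A$ and an
element $\gamma\in A^p$ such that $\hv_\rho(\gamma)=\hv(\delta)$. We always
take $\rho=z^{-1}=\pi^b$. The minimality of $n_0=4$ follows from
Theorem~\ref{agree}(b).

\subsubsection{The case $p=2$}

Let $n\ge4$, $G=\F_q$, $b=13$ and $\epsilon=\pi^{64}$. Put
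\[Y_0=z+\epsilon z^6=\pi^{-13}+\pi^{-14},\qquad
Y=Y_0+\epsilon z^8=Y_0+\pi^{-40}.\]
Lemma~\ref{build} applies to $Y$ with $s=9$, giving $L/K$ and the
operators $D^{(m)}$. It applies to $Y_0$ with $s=12$, giving operators
$\tilde D^{(m)}$. For $m<16$ the difference $\gamma_m-D^{(m)}$ involves
only the $D^{(l)}$ with $l\ge16$, so it has $\hv\ge148$.

The homomorphism attached to $Y$ sends $Y_0$ to $Y_0+\chi+\epsilon\chi^8$
modulo $\chi^9$. Hence $D^{(8)}=\tilde D^{(8)}+\epsilon\,d/dz$. Since
$\hv(\tilde D^{(8)})\ge97$, the element $\gamma_8$ is standard with
$\hv(\gamma_8)=77$. Modulo $\chi^8$ the same homomorphism sends $z^4$ to
$z^4+\chi^4$ and $z^2$ to $z^2+\chi^2+\epsilon^2z^8\chi^4$. From
$z^7=Y_0z^6+\epsilon z^{12}$ we get $D^{(6)}(z^7)=Y_0$, and so
$D^{(6)}(z^{-1})=z^{-7}+\epsilon z^{-2}$. Therefore $\gamma_6\in A^2$ has
$\hv_\rho(\gamma_6)=77$, as required.

\subsubsection{The case $p>2$}

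Set $Q=p^3$ and $\nu=2p-1$. For the moment let $z$ and $\epsilon$ be
indeterminates of degrees $1$ and $-\nu$. Put
\[c=z^Q,\qquad Y_0=z+\epsilon z^{2p},\qquad Y_1=Y_0^p,\qquad Y_2=z^{p^2}.\]
Since $z^p=Y_1-\epsilon^pY_2^2$ and $z=Y_0-\epsilon z^{2p}$, the monomials
$Y_0^{i_0}Y_1^{i_1}Y_2^{i_2}$ with $0\le i_j<p$ form a basis of
$\F_p[\epsilon,z]$ over $\cB=\F_p[\epsilon,c]$. Let $D_j$ be the
$\cB$-linear operator which acts on this basis as $\partial/\partial Y_j$.
It is homogeneous of degree $-p^j$.

\begin{lemma} \label{Gamma}
There is a homogeneous operator $\Gamma$ with $\Gamma(z^{Q-1})=z^{p-2}$
which is an $\F_p$-linear combination of terms
$\epsilon^ic^aD_0^{m_0}D_1^{m_1}D_2^{m_2}$ with $0\le m_j<p$,
$0\le a<m_0$ and $m_0+m_1+m_2\ge p$.
\end{lemma}

\begin{proof}
The ring $\F_p[\epsilon,z]$ is a free module over
$\cB[D_0,D_1,D_2]/(D_0^p,D_1^p,D_2^p)$ with generator
$\Pi=(Y_0Y_1Y_2)^{p-1}$. Write $z^{Q-1}=\Upsilon\Pi$ and
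$z^{p-2}=\Upsilon'\Pi$. The coefficient of $\Pi$ in
$z^{Q-1}=(z\cdot z^p\cdot z^{p^2})^{p-1}$ is $1$, so $\Upsilon-1$ is
nilpotent. Set $\Gamma=\Upsilon'\Upsilon^{-1}$; this is homogeneous.

Assign weights $0,p,4,2,1$ to $\epsilon,c,Y_0,Y_1,Y_2$, and weights
$-4,-2,-1$ to $D_0,D_1,D_2$. Rewriting by means of the relations
$Y_0^p=Y_1$, $Y_1^p=Y_2+\epsilon^{p^2}c^2$ and $Y_2^p=c$ does not increase
weights. The terms of $z,z^p,z^{p^2}$ have weights at most $4,2,1$. Hence
the terms of $\Upsilon$ and $\Upsilon^{-1}$ have weight at most $0$, and
those of $\Upsilon'$ have weight at most $4(p-2)-7(p-1)=-3p-1$. So each
term of $\Gamma$ satisfies
\[pa\le4m_0+2m_1+m_2-3p-1\le4(m_0-1).\]
As $p\ge3$ and $m_0<p$, this forces $a<m_0$.

The element $z^{p-2}$ is a $\cB$-linear combination of the
$Y_0^{p-2-j}z^{2pj}$ with $0\le j\le p-2$. Write $2j=j'+pj''$ with
$0\le j'<p$ and $j''\in\{0,1\}$. Then
$z^{2pj}=(Y_1-\epsilon^pY_2^2)^{j'}Y_2^{j''}$. A basis monomial
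$Y_1^{i_1}Y_2^{i_2}$ occurring here has $2i_1+i_2\le2j'+1$ and $i_2<p$,
and so $i_1+i_2\le j'+(p-1)/2$. Since $j'-j\le(p-1)/2$, every basis
monomial in $z^{p-2}$ has $i_0+i_1+i_2\le2p-3$. Hence $\Upsilon'$ and
$\Gamma$ lie in $(D_0,D_1,D_2)^p$.
\end{proof}

We must now realize a multiple of $\Gamma$ inside $\F[G]$. First we remove
the coefficient $c$. Let $b\equiv1\pmod{2p^4}$ be large, and let $O(1)$
denote quantities bounded in terms of $p$ alone. Specialize to
\[z=\pi^{-b},\qquad\tau=\pi^{b-1},\qquad\epsilon=\tau^\nu,\qquad
Y=Y_0+\tau^{2Q-2}c^2.\]
Thus $Y=\pi^{-b}+\pi^{-b-\nu}+\pi^{-2(b-1+Q)}$. Lemma~\ref{build} applies
to $Y$ with $s=(b-1)/2$, and to $Y_0$ with $s=b-\nu$. The corresponding
operators satisfy
\[\hv(D^{(m)})\ge mb/3,\qquad\hv(\tilde D^{(m)})\ge m(b-\nu).\]
The homomorphism attached to $Y$ sends $Y_0$ to
$Y_0+\chi-2\tau^{2Q-2}c\chi^Q$ modulo $\chi^{Q+1}$. Hence
$D^{(m)}=\tilde D^{(m)}$ for $m<Q$, the operator $D^{(p^j)}$ induces $D_j$
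for $0\le j\le2$, and
\begin{equation} \label{cD}
\hv\bigl(cD^{(1)}+\tfrac12\tau^{2-2Q}D^{(Q)}\bigr)
=\hv(\tau^{2-2Q}\tilde D^{(Q)})\ge(2-Q)b-O(1).
\end{equation}

By Lemma~\ref{Gamma} the operator $\epsilon c\Gamma$ has degree $-p$, and
it is a linear combination of products of $\epsilon$, $cD_0$, $D_0$, $D_1$
and $D_2$. A factor of degree $d$ has $\hv\ge-db-O(1)$, so each product
has $\hv\ge pb-O(1)$. Replace every factor $cD_0$ by
$-\frac12\tau^{2-2Q}D^{(Q)}$. By \eqref{cD} this changes each product by an
operator with $\hv\ge(p+1)b-O(1)$. We obtain an operator
\[\Gamma'=\sum_{i=1}^r\zeta_i\tau^{d_i}D^{(l_i)},\qquad
\zeta_i\in\F_p^\times,\quad l_i<p^4,\quad\wt(l_i)\ge p,\]
in which $r,\zeta_i,d_i,l_i$ depend only on $p$, and each term has
$\hv\ge pb-O(1)$. Since $\epsilon c\Gamma(z^{-1})=\epsilon z^{p-2}$, for
large $b$ we have $\hv_\rho(\Gamma')=pb-\nu$. On the other hand, the image
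of $z$ is $z+\chi-2\epsilon z^p\chi^p$ modulo $\chi^{p+1}$. So $D^{(p)}$
has the same leading term as $-2\epsilon z^p\,d/dz$, and
$\hv(D^{(p)})=pb-\nu$ as well.

It remains to supply the coefficients $\tau^{d_i}$, and we do this through
the choice of $G$. Set $l_0=p$ and $d_0=0$. Fix an integer $d$ with
$d+d_i>0$ for $0\le i\le r$, and a power $P$ of $p$ with
$P\ge\max\{p^4,3(d+p)\}$. Let $q=p^n\ge P^{r+2}$, and take $b$ large with
$b\equiv1$ modulo $q\cdot(p^4)!$. Let $G$ consist of the elements
\[\psi=\chi+\sum_{i=0}^rt^{(d+d_i)(b-1)/(ql_i)}\chi^{P^{i+1}}
\qquad(\chi\in\F_q),\]
and let $L/K$ be given by Lemma~\ref{build}(b). Put
$h=d(b-1)+pb-\nu$ and $\delta_i=\gamma_{l_iP^{i+1}}$. Then $\delta_i$ acts
on $L$ as $\sum_l\delta_i(\psi^l)D^{(l)}$. The terms with $l\ge P$ have
$\hv\ge Pb/3>h$. For $l<P$ the function $\psi^l$ is a form of degree $l$ in
$\chi,\chi^P,\ldots,\chi^{P^{r+1}}$, and its degree in $\chi$ is less than
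$q$. By the uniqueness of base $P$ expansions, $\delta_i(\psi^l)=0$ unless
$l=l_i$, and
\[\delta_i(\psi^{l_i})=t^{(d+d_i)(b-1)/q}\in\tau^{d+d_i}(1+\M_L^b).\]
Therefore $\hv(\delta_i-\tau^{d+d_i}D^{(l_i)})>h$ for $0\le i\le r$.

Since $h\equiv b\pmod p$, it follows that $\delta_0$ is standard with
$\hv(\delta_0)=h$. The element $\gamma=\sum_{i=1}^r\zeta_i\delta_i$ lies in
$A^p$ by \eqref{digits}, and $\hv_\rho(\gamma)=\hv_\rho(\tau^d\Gamma')=h$.
This finishes the proof of Theorem~\ref{fail}. \qed

\section{Concluding remarks}

Our results suggest that the smallest-shift breaks are the right notion of
refined break in characteristic $p$. They can still be measured on a
single element of $L$, since $h(\vu)=\hv_\rho(E(\vu))$ for every valuation
criterion element $\rho$. The dependence on $\rho$ in Theorem~\ref{fail}
arises only when $\hv_\rho$ is maximized over a whole coset. Moreover, by
Proposition~\ref{tame}, if the VC$_k$-refined breaks remain defined after
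every tame base change then they equal the SS$_k$-refined breaks.

Two matters are left unsettled. For odd $p$ we have not found the least
$n$ for which the VC$_p$-refined breaks can fail to be defined; by
Theorem~\ref{agree} it is at least $4$. We have also not treated local
fields of characteristic $0$, where already for $n=2$ the second break
involves the absolute ramification index \cite[Theorem~5]{necessity}.

\end{document}
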